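\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cSM}{{\mathcal{SM}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\sn}{{\sf n}}
\newcommand{\sr}{{\sf r}}
\newcommand{\sq}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}.\\}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\real}{Re}

\begin{document}

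\title[An energy approach to the Ericksen-Leslie equations]
{The Ericksen-Leslie Equations with General Leslie Stress: An Energy Approach to the $L_p$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 76A15, 76D03, 35K59}
\keywords{Ericksen-Leslie equations, general Leslie stress, maximal regularity, weighted energy estimates}

\begin{abstract}
The incompressible, non-isothermal Ericksen-Leslie system with isotropic elasticity and general Leslie stress is considered in a bounded domain. A short proof is given of the theorems of Hieber and Pr\"uss on strong well-posedness, stability and long-time behaviour, for the full range of exponents and without Parodi's relation. Maximal $L_p$-regularity of the linearization is derived from one weighted energy inequality and classical stationary estimates. One of the original assertions, that every bounded solution converges to a constant state, is false in some domains and is proved in corrected form.
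\end{abstract}

\maketitle

\section{Introduction: The model and the method}

The hydrodynamic theory of nematic liquid crystals goes back to Ericksen \cite{Eri62} and Leslie \cite{Les68}. It couples the velocity $u$ of a fluid to a unit vector field $d$, the director. Hieber and Pr\"uss \cite{HP16} extended it, in accordance with the laws of thermodynamics, to fluids of variable temperature $\theta>0$. For constant density $\rho>0$ and isotropic elasticity, their model in a bounded domain $\Omega\subset\R^n$, $n\ge2$, is
\begin{equation}\label{eq:el}
\left\{
\begin{aligned}
\rho\cD_tu+\nabla\pi&=\dive S,\qquad \dive u=0&&\text{in }\Omega,\\
\rho\cD_t\epsilon-\dive(\alpha\nabla\theta)&=S:\nabla u+\dive(\lambda\nabla d\,\cD_td)&&\text{in }\Omega,\\
\gamma\cD_td-\mu_VVd-\mu_DP_dDd&=\dive(\lambda\nabla d)+\lambda|\nabla d|^2d&&\text{in }\Omega,\\
u=0,\quad\partial_\nu\theta=0,\quad\partial_\nu d&=0&&\text{on }\partial\Omega.
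\end{aligned}\right.
\end{equation}
Here $\cD_t=\partial_t+u\cdot\nabla$ and $P_d=I-d\otimes d$, and $D$ and $V$ are the symmetric and skew parts of $\nabla u=(\partial_iu_j)$. The divergence of a matrix, and its product with $\nu$, act on the first index. The free energy $\psi$ and the coefficients $\alpha,\gamma,\mu_j$ depend on $\theta$ and $\tau=|\nabla d|^2/2$, and
\[
\eta=-\partial_\theta\psi,\qquad\epsilon=\psi+\theta\eta,\qquad\kappa=\partial_\theta\epsilon,\qquad\lambda=\rho\,\partial_\tau\psi.
\]
The stress is $S=2\mu_sD-\lambda\nabla d[\nabla d]^{\sf T}+S_L$. With $\sn=\mu_VVd+\mu_DP_dDd-\gamma\cD_td$, the Leslie stress is
\begin{equation}\label{eq:leslie}
\begin{aligned}
S_L={}&\frac{\mu_D+\mu_V}{2\gamma}\,\sn\otimes d+\frac{\mu_D-\mu_V}{2\gamma}\,d\otimes\sn+\frac{\mu_P}{\gamma}(\sn\otimes d+d\otimes\sn)\\
&+\frac{\gamma\mu_L+\mu_P^2}{2\gamma}(P_dDd\otimes d+d\otimes P_dDd)+\mu_0(Dd|d)\,d\otimes d.
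\end{aligned}
\end{equation}

Simplified and penalized versions of this system have been studied since the work of Lin and Liu \cite{LL95}; see \cite{HNPS16} for their $L_p$-theory. The general Leslie stress is treated in \cite{WXL13,WZZ13,DL19} for domains without boundary. For \eqref{eq:el} in a bounded domain, local well-posedness, stability of constant states and a criterion for global existence are due to Hieber and Pr\"uss \cite{HP17}.

The difficulty lies in the linearization, a system of mixed order in which a Stokes problem is coupled at top order to the equations for $\theta$ and $d$. In \cite{HP17} its symbol is reduced by Schur complements to a generalized Stokes symbol, and a Lopatinskii-Shapiro condition with parameter is verified. The analysis of Bothe and Pr\"uss \cite{BP07} then has to be carried out anew for this symbol, in the whole space, in half-spaces, in bent half-spaces and by localization. Hieber, Li and Wilke \cite{HLW25} treat isothermal flows with anisotropic elasticity by methods of the same kind.

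The purpose of this article is to give a proof which needs none of these steps. The resolvent problem with parameter $z$ has one length scale, $r=|z|^{-1/2}$. Below this scale it is stationary, and the stationary problem {\em decouples} once $\cD_td$ is regarded as given. Above this scale it is controlled by the {\em energy inequality}, which remains true with any Muckenhoupt weight that varies slowly on the scale $r$. Taking for the weight a quotient of two smoothed maximal functions, we obtain the square function estimate that characterizes maximal regularity. The nonlinear results then follow from the inverse function theorem. No maximal regularity theorem for a Stokes or parabolic system is quoted. The tools we do use are listed in Section 3.

Several ideas are borrowed. The dissipation identity of Section 2, and its use as an accretivity property of the linearization, come from \cite{HP16,HP17}. Energy estimates with slowly varying weights go back to Davies \cite{Dav87}. The passage from weighted $L_2$-bounds to vector-valued $L_q$-bounds is Rubio de Francia's \cite{Rub84}; weighted estimates were applied to maximal regularity in \cite{BK02,HHH03}. Our test function contains a boundary layer corrector in the spirit of Kato \cite{Kat84}. Square function estimates for Stokes operators have been obtained in other ways by Tolksdorf \cite{Tol20}, for rough coefficients in $\R^n$, and by Liang \cite{Lia26}, for the classical operator in $C^1$-domains.

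\section{Thermodynamical Structure and Equilibria}

Throughout, $\partial\Omega$ is of class $C^{3-}=C^{2,1}$, and the hypotheses of \cite{HP17} are in force.

\smallskip\noindent
{\bf Assumption (R):} $\mu_j,\alpha,\gamma\in C^2$ and $\psi\in C^4$ on $(0,\infty)\times[0,\infty)$.

\smallskip\noindent
{\bf Assumption (P):} $\mu_s,\ \alpha,\ \kappa,\ \gamma,\ \lambda,\ \lambda+2\tau\partial_\tau\lambda>0$ and $\mu_0,\mu_L\ge0$.

\smallskip
As in \cite{HP17}, we eliminate $\cD_td$ and drop the constraint $|d|=1$, which is recovered later. The model does not prescribe the equations for $|d|\ne1$, and a convention is needed, since for $|d|>1$ the $\mu_L$-term in \eqref{eq:leslie} need not be dissipative. Define linear maps $R,B:\R^{n\times n}\to\R^n$ by
\[
R\nabla u=\mu_VVd+\mu_DP_dDd,\qquad B\nabla u=P_dDd,
\]
and set
\begin{gather}
\sn=-\dive(\lambda\nabla d)-\lambda|\nabla d|^2d,\qquad e=\gamma^{-1}(R\nabla u-\sn),\notag\\
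S_L=\gamma^{-1}R^*\sn+\gamma^{-1}B^*\big(2\mu_P\sn+(\gamma\mu_L+\mu_P^2)B\nabla u\big)+\mu_0(Dd|d)\,d\otimes d.\label{eq:SL}
\end{gather}
If $|d|=1$, then $\sn$ and $e$ are orthogonal to $d$, and \eqref{eq:SL} coincides with \eqref{eq:leslie}. For all $d\in\R^n$ we have the algebraic identity
\begin{equation}\label{eq:diss}
\begin{aligned}
\sr&:=(2\mu_sD+S_L):\nabla u-(\sn|e)\\
&\phantom{:}=2\mu_s|D|^2+\gamma^{-1}|\sn+\mu_PB\nabla u|^2+\mu_L|B\nabla u|^2+\mu_0(Dd|d)^2 .
\end{aligned}
\end{equation}
We study the system
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
\rho\cD_tu+\nabla\pi&=\dive S,\qquad\dive u=0,\\
\rho\kappa\cD_t\theta&=\dive(\alpha\nabla\theta)+\theta\,\partial_\theta\lambda\,\big(\nabla d:\nabla e-\nabla d[\nabla d]^{\sf T}:\nabla u\big)+\sr,\\
\cD_td&=e,
\end{aligned}\right.
\end{equation}
with the boundary conditions of \eqref{eq:el}. The expression multiplying $\theta\,\partial_\theta\lambda$ is $\cD_t\tau$, so the second line says that
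\begin{equation}\label{eq:entropy}
\rho\theta\cD_t\eta=\dive(\alpha\nabla\theta)+\sr .
\end{equation}
Since $\rho\cD_t\epsilon=\rho\theta\cD_t\eta+\lambda\cD_t\tau$, the systems \eqref{eq:el} and \eqref{eq:sys} are equivalent when $|d|=1$.

Let $\bar\cE$ be the set of constant states $(0,\theta_*,d_*)$ with $\theta_*>0$ and $d_*\in\R^n$, and let $\cE$ be its subset where $|d_*|=1$. Let $\cE^\sharp\supset\cE$ consist of all $(0,\theta_*,d_*)$ such that $\theta_*>0$ is constant and $d_*$ solves
\begin{equation}\label{eq:harm}
\dive(\lambda\nabla d)+\lambda|\nabla d|^2d=0,\quad|d|=1\quad\text{in }\Omega,\qquad\partial_\nu d=0\quad\text{on }\partial\Omega.
\end{equation}
These states are equilibria, because for them $\dive S=-\nabla(\rho\psi)$.

\begin{proposition}[cf.\ \cite{HP16}]\label{prop:thermo}
Along a solution of \eqref{eq:sys} with $|d|=1$, in the class introduced in Section 4, the energy ${\sf E}=\int_\Omega\rho(|u|^2/2+\epsilon)$ is constant and the entropy ${\sf N}=\int_\Omega\rho\eta$ is non-decreasing. If ${\sf N}$ is constant on a time interval, then the solution is stationary there and belongs to $\cE^\sharp$. In this sense $-{\sf N}$ is a strict Lyapunov functional.
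\end{proposition}

\begin{proof}
In this class $u,\theta,d,\nabla d$ are continuous, and all terms of the equations belong to $L_1(0,a;L_q)$ by \eqref{eq:GN} below. Thus the chain rule and integration by parts are allowed. By \eqref{eq:el}, the two parts of ${\sf E}$ have the derivatives $\mp\int S:\nabla u$. By \eqref{eq:entropy},
\[
\dot{\sf N}=\int_\Omega\big(\sr/\theta+\alpha|\nabla\theta|^2/\theta^2\big)\ge0.
\]
If this vanishes on an interval, then $\nabla\theta=0$ and $D=0$ there. Hence $u=0$, $\sn=0$ and $e=0$, and \eqref{eq:sys} gives $\partial_td=0$ and $\partial_t\theta=0$.
\end{proof}

\section{Background: Classical Tools}

We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L_q(\Omega)$ and $H^k_q(\Omega)$, where $1<q<\infty$. For a weight $w$ and for a finite family $(g_j)$ we put
\[
\|g\|_w=\Big(\int_\Omega|g|^2w\Big)^{1/2},\qquad\sq{g_j}_q=\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{q}.
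\]

\smallskip\noindent
{\bf (A) Maximal functions.} Let $\cM$ be the centred Hardy-Littlewood operator on $\R^n$, and let $\cM_sg=(\cM|g|^s)^{1/s}$. Functions on $\Omega$ are extended by zero. By Coifman and Rochberg \cite{CR80} and by Fefferman and Stein \cite{FS71}, respectively,
\[
\cM\cM_sg\le C\cM_sg\quad(s>1),\qquad\sq{\cM_sg_j}_q\le C\sq{g_j}_q\quad(1\le s<\min\{2,q\}).
\]
The characteristic $[w]_{A_2}$ is the supremum, over all balls, of the product of the means of $w$ and $1/w$. If $w_1,w_2>0$ and $\cM w_i\le Cw_i$, then the mean of $w_i$ over a ball is comparable to its infimum. Hence $[w_1/w_2]_{A_2}$ is bounded in terms of $C$ and $n$.

\smallskip\noindent
{\bf (B) The Helmholtz projection.} The projection $\PP$ onto solenoidal fields is bounded in $L_q(\Omega)$. Moreover, $\|\PP g\|_w\le C\|g\|_w$, where $C$ depends only on $\Omega$ and an upper bound for $[w]_{A_2}$. This is the weighted gradient estimate for the Neumann Laplacian; see \cite{Fro00,YCYY20}.

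\smallskip\noindent
{\bf (C) Inequalities of Sobolev type.} There is $r_0\in(0,1]$ such that for $x\in\overline\Omega$ and $r\le r_0$ the set $Q=\Omega\cap B(x,r)$ is star-shaped with respect to a ball of radius $r/4$. The Sobolev and Sobolev-Poincar\'e inequalities therefore hold on $Q$ with the constants dictated by scaling. Every $g\in L_2(Q)$ of mean zero is the divergence of a field $\beta\in H^1_0(Q)$ with $r^{-1}\|\beta\|_2+\|\nabla\beta\|_2\le C\|g\|_2$, see \cite[Section III.3]{Gal11}. Sobolev's integral representation \cite[Chapter 4]{BS08} gives
\begin{equation}\label{eq:rep}
|y(x)|\le Cr^2\cM(\nabla^2y)(x)+Cr^{-n}\int_{\Omega\cap B(x,r)}|y| .
\end{equation}
On $\Omega$ we use the inequalities of Gaffney \cite[Section 3.1]{Gri85} and Gagliardo-Nirenberg \cite{Nir59},
\begin{align}
\|\nabla G\|_2&\le C(\|\dive G\|_2+\|\curl G\|_2+\|G\|_2)\quad\text{if }\nu\cdot G=0,\label{eq:gaffney}\\
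\|\nabla y\|_{2q}^2&\le C\|y\|_\infty\|y\|_{2,q}.\label{eq:GN}
\end{align}

\smallskip\noindent
{\bf (D) Stationary estimates.} Let $K$ and $\Lambda$ be continuous fields of real linear maps on $\R^{n\times n}$ with $K\xi:\xi>0$ and $\Lambda\xi:\xi>0$ for $\xi\ne0$. Assume that on $\partial\Omega$ the vector $\nu\cdot\Lambda\xi$ is a positive multiple of $\nu\cdot\xi$, with a factor independent of $\xi$. Write $K\nabla^2u$ for the principal part of $\dive(K\nabla u)$. Then
\begin{align}
\|u\|_{2,q}&\le C\big(\|K\nabla^2u-\nabla\pi\|_q+\|u\|_q+\|\pi\|_q\big)\quad\text{if }\dive u=0,\ u|_{\partial\Omega}=0,\label{eq:adn1}\\
\|y\|_{2,q}&\le C\big(\|\Lambda\nabla^2y\|_q+\|\partial_\nu y\|_{W^{1-1/q}_q(\partial\Omega)}+\|y\|_q\big).\label{eq:adn2}
\end{align}
These are the estimates of Agmon, Douglis and Nirenberg \cite{ADN64} for the Stokes-Dirichlet and the conormal problem. In both cases the complementing condition follows, as usual, by testing the frozen problem with its solution. Both estimates persist, with $2C$ in place of $C$, under uniformly small changes of $K$ and $\Lambda$.

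We also use that $1-\Delta$ with Neumann conditions maps $H^{k+2}_q$ bijectively onto $H^k_q$ for $k=0,1$, see \cite[Chapter 2]{Gri85}, and the corresponding fact, with $k=0$, for the classical Stokes operator \cite[Chapter IV]{Gal11}.

\smallskip\noindent
{\bf (E) Maximal regularity.} Let $X_0$ be a closed subspace of a space $L_q(\Omega;{\mathbb C}^m)$, and let $A$ be a closed operator in $X_0$ with domain $X_1$. For $1<p<\infty$ and $1/p<\mu\le1$, let $L_{p,\mu}$ consist of the functions $f$ with $t^{1-\mu}f\in L_p$, and put
\begin{gather*}
\EE_0(a)=L_{p,\mu}(0,a;X_0),\qquad\EE_1(a)=H^1_{p,\mu}(0,a;X_0)\cap L_{p,\mu}(0,a;X_1),\\
X_{\gamma,\mu}=(X_0,X_1)_{\mu-1/p,p},\qquad X_\gamma=X_{\gamma,1}.
\end{gather*}
Suppose that $z+A$ is invertible for $\real z\ge0$, and that $\sq{z_j(z_j+A)^{-1}f_j}_q\le C_0\sq{f_j}_q$ for all finite families with $\real z_j\ge0$. Then for each $f\in\EE_0(\infty)$ the problem $\dot y+Ay=f$, $y(0)=0$, has a unique solution in $\EE_1(\infty)$. The norms of $\dot y$ and $Ay$ in $\EE_0(\infty)$ are at most $C(C_0,p,q,\mu)$ times that of $f$. This is the theorem of Weis \cite{Wei01}, extended to $\mu<1$ in \cite{PS04}. Unique solvability persists for $A-\omega$ as long as its spectrum lies in the open right half-plane \cite{Dor93}.

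Finally, $\EE_1(a)$ embeds into $C([0,a];X_{\gamma,\mu})$, with a constant independent of $a$ on functions vanishing at $0$, and into $C([a',a];X_\gamma)$ for $a'>0$. For $a=\infty$ this holds with bounded continuous functions. The trace at $0$ maps $\EE_1(a)$ onto $X_{\gamma,\mu}$; see \cite[Chapter 3]{PS16}.

\section{Main Results}

For $v=(u,\theta,d)$ we write $\hat v=(u,\theta,d,\nabla d)$. The spaces
\begin{align*}
X_0&=L_{q,\sigma}(\Omega)\times L_q(\Omega)\times H^1_q(\Omega;\R^n),\\
X_1&=\{v\in X_0:\ \hat v\in H^2_q(\Omega),\ \ u=0,\ \partial_\nu\theta=0,\ \partial_\nu d=0\text{ on }\partial\Omega\}
\end{align*}
carry the norms $\|\hat v\|_q$ and $\|\hat v\|_{2,q}$. Through $v\mapsto\hat v$ they fit into (E). We assume that $1<p,q<\infty$ and
\begin{equation}\label{eq:pq}
\frac1p+\frac n{2q}<\mu\le1 .
\end{equation}
By interpolation, $v\mapsto\hat v$ maps $X_{\gamma,\mu}$ into $B^{2(\mu-1/p)}_{qp}(\Omega)\hookrightarrow C(\overline\Omega)$. By density of $X_1$, we have $\partial_\nu d=0$ on $\partial\Omega$ for all $v\in X_{\gamma,\mu}$. The state manifold is
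\[
\cSM=\{v\in X_\gamma:\ \theta>0\text{ and }|d|=1\text{ on }\overline\Omega\}.
\]
After $\PP$ is applied to its first equation, \eqref{eq:sys} takes the form
\begin{equation}\label{eq:QLP}
\dot v+\cG(v)=0,\qquad v(0)=v_0.
\end{equation}
Solutions are understood to satisfy $\theta>0$ on $\overline\Omega$. The following statements correspond to Theorems 4.1--4.3 of \cite{HP17}.

\begin{theorem}[Local Well-Posedness]\label{thm:1}
Assume (R), (P) and \eqref{eq:pq}, and let $v_0\in X_{\gamma,\mu}$ with $\theta_0>0$. Then \eqref{eq:QLP} has a unique solution on a maximal interval $[0,t^+(v_0))$ such that $v\in\EE_1(a)$ for all $a<t^+(v_0)$. For these $a$,
\[
v\in C([0,a];X_{\gamma,\mu})\cap C((0,a];X_\gamma),\qquad t\partial_tv\in\EE_1(a),
\]
and $v_0\mapsto v\in\EE_1(a)$ is defined and of class $C^1$ near $v_0$. If $|d_0|=1$, then $|d|\equiv1$, $v$ solves \eqref{eq:el}, ${\sf E}$ is constant, and $-{\sf N}$ is a strict Lyapunov functional. The solutions form a local semiflow on $\cSM$.
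\end{theorem}

\begin{theorem}[Stability of Equilibria]\label{thm:2}
Assume (R), (P) and \eqref{eq:pq}. Every $v_*\in\bar\cE$ is stable in $X_\gamma$. If $v_0$ is sufficiently close to $v_*$ in $X_{\gamma,\mu}$, then $t^+(v_0)=\infty$, and $v(t)$ converges exponentially in $X_\gamma$ to some $v_\infty\in\bar\cE$.
\end{theorem}

\begin{theorem}[Long-Time Behaviour]\label{thm:3}
Assume (R) and (P), and let $v_0\in\cSM$ and $1/p+n/2q<\bar\mu\le1$. Consider the condition
\begin{equation}\label{eq:bounded}
\sup_{0<t<t^+(v_0)}\big(\|v(t)\|_{X_{\gamma,\bar\mu}}+\|1/\theta(t)\|_\infty\big)<\infty .
\end{equation}
{\bf a)} If \eqref{eq:bounded} holds, then $t^+(v_0)=\infty$.\\
{\bf b)} If \eqref{eq:bounded} holds, then $v(t)$ approaches in $X_\gamma$ its limit set, which is a nonempty, compact, connected subset of $\cE^\sharp$. If this set contains a constant, in particular if $\cE^\sharp=\cE$, then $v(t)$ converges exponentially in $\cSM$ to a point of $\cE$.\\
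{\bf c)} A global solution which converges in $\cSM$ to an equilibrium satisfies \eqref{eq:bounded}.
\end{theorem}

\begin{remarks}
a) In \cite{HP17}, assertion b) is stated without the proviso, on the basis that $\cE^\sharp=\cE$. In that form it is false. In the shell $\Omega=\{1<|x|<2\}$ let $\theta$ be constant and $d=x/|x|$. Then $\lambda$ is radial, $d$ has no radial derivative, and $\Delta d=-|\nabla d|^2d$, so \eqref{eq:harm} holds. This is a bounded global solution which does not approach $\cE$. The example is due to Du, Shao and Simonett \cite[Section 2]{DSS24}, who gave it for constant $\lambda$ and $n=3$.

b) One does have $\cE^\sharp=\cE$ if $n=2$ and $\Omega$ is simply connected. Indeed, then $d=(\cos f,\sin f)$ with $\dive(\lambda\nabla f)=0$ and $\partial_\nu f=0$, so $f$ is constant. In any domain, a solution of \eqref{eq:harm} with values in an open hemisphere is constant, since $\int\lambda|\nabla d|^2d=0$.

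c) The condition on $\bar\mu$ is weaker than the condition $\bar\mu>1/p+n/2q+1/2$ of \cite{HP17}.
\end{remarks}

\section{Maximal $L_p$-Regularity of the Linearization}

Only the following structure of the linearization matters. We call a tuple $\fa=(c,k,b,\Lambda,K)$ of real, continuous fields on $\overline\Omega$ {\em admissible} if
\begin{itemize}
\item $c$ and $k$ are positive scalars, and $b$ is an $n\times n$ matrix with $\nu\cdot b=0$ on $\partial\Omega$;
\item $\Lambda$ is symmetric and satisfies the assumptions of (D);
\item $K=(K_{ij})_{i,j=1,2}$ is a linear map on $\R^{n\times n}\times\R^n$ with $(K\xi|\xi)>0$ for $\xi\neq0$.
\end{itemize}
No symmetry of $K$ is required. We call $\fa$ {\em regular} if in addition $\fa\in W^2_\infty(\Omega)$. For regular $\fa$ and $v\in X_1$, define $T$, $e$ and $\sigma$ by
\begin{equation}\label{eq:flux}
T=\Lambda\nabla d+b\theta,\qquad(\sigma,\dive T)=K(\nabla u,e).
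\end{equation}
This determines $e$ because $K_{22}$ is invertible. Note that $\nu\cdot T=0$ on $\partial\Omega$. The operator $A:X_1\to X_0$ is given by
\[
Av=-\big(\rho^{-1}\PP\dive\sigma,\ \ c^{-1}(\dive(k\nabla\theta)+b:\nabla e),\ \ e\big).
\]

\begin{theorem}\label{thm:mr}
Let $n/2<q<\infty$, $1<p<\infty$, $1/p<\mu\le1$, and let $\fa_0$ be admissible. There are $\delta_0,C>0$ with the following property. For each regular $\fa$ with $\|\fa-\fa_0\|_\infty\le\delta_0$ there is $\omega>0$ such that the problem $\dot y+Ay=f$, $y(0)=0$, has a unique solution $y\in\EE_1(a)$ for all $0<a\le\infty$ when $A$ is replaced by $\omega+A$, and for all $a<\infty$ as it stands. In the latter case,
\[
\|y\|_{\EE_1(a)}\le C\|f\|_{\EE_0(a)}\qquad\text{for }a\le1/\omega .
\]
\end{theorem}

\begin{proof}
We work with complex-valued functions. Constants $C$ are uniform for $\fa$ near $\fa_0$, whereas $C'$ may depend on the derivatives of $\fa$. As $q>n/2$, we have $\hat v\in L_\infty\cap H^1_2$ for $v\in X_1$. This justifies the integrations by parts below.

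\step{Step 1: The Stationary Estimate}
We claim that
\begin{equation}\label{eq:stat}
\|v\|_{X_1}\le C\|Av\|_{X_0}+C'\|v\|_{X_0},\qquad v\in X_1 .
\end{equation}
Put $f=Av$ and $\ell=C\|f\|_{X_0}+C'\|\hat v\|_{1,q}$. The point is that $e=-f_d$ is known in $H^1_q$, so the unknowns can be estimated one after the other. We have
\[
\dive(K_{11}\nabla u+K_{12}e)-\nabla\pi=-\rho f_u,
\]
where $\pi$ has mean zero and hence $\|\pi\|_q\le C\|\nabla\pi\|_{H^{-1}_q}\le\ell$. Thus \eqref{eq:adn1} gives $\|u\|_{2,q}\le\ell$. The equation $\dive(k\nabla\theta)=-cf_\theta-b:\nabla e$ gives $\|\theta\|_{2,q}\le\ell$. Then $\dive T=K_{21}\nabla u+K_{22}e$ gives $\|\Lambda\nabla^2d\|_{1,q}\le\ell$.

Let $Z$ be a $C^{1,1}$ vector field tangent to $\partial\Omega$. On $\partial\Omega$ we have $\partial_\nu Zd=[\partial_\nu,Z]d$, which is of first order in $d$. So \eqref{eq:adn2} yields $\|Zd\|_{2,q}\le\ell$. This bounds all third derivatives of $d$, except $\partial_\nu^3d$ near $\partial\Omega$. That one is read off from $\partial_\nu(\Lambda\nabla^2d)$, where its coefficient is positive definite. Hence $\|\hat v\|_{2,q}\le\ell$, and \eqref{eq:stat} follows by interpolation.

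\step{Step 2: A Solenoidal Test Function}
In this step and the next, $0<\varepsilon\le1$, $L\le r_0$, $r=\varepsilon L$, and $w$ is a weight on $\R^n$ with
\begin{equation}\label{eq:w}
[w]_{A_2}\le N,\qquad|\nabla w|\le w/L .
\end{equation}
Constants may depend on $N$, but not on $\varepsilon$ or $L$. Cover $\overline\Omega$ by balls $B_i$ of radius $r$, centred in $\overline\Omega$ and with bounded overlap. Take a partition of unity $\chi_i\in C_c^\infty(B_i)$ with $|\nabla\chi_i|\le C/r$, and put $Q_i=\Omega\cap B_i$. On each $Q_i$ the weight is comparable to a constant.

Let $u\in H^1_0(\Omega)$ be solenoidal. We construct a gradient $g$ and a field $\beta$ such that
\[
\varphi=wu-g+\beta
\]
belongs to $H^1_0(\Omega)$ and is solenoidal, and such that
\begin{equation}\label{eq:test}
\|g\|_{1/w}\le C\|u\|_w,\qquad
r\|\nabla g\|_{1/w}+r\|\nabla\beta\|_{1/w}+\|\beta\|_{1/w}\le C\sqrt\varepsilon\,\|u\|_w .
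\end{equation}
Take $g=(I-\PP)(wu)$. The first bound is (B), for the weight $1/w$. Further, $g\in H^1_2$, $\nu\cdot g=0$, $\curl g=0$ and $\dive g=\nabla w\cdot u$. Applying \eqref{eq:gaffney} to $G=w^{-1/2}g$ we find
\[
\|\nabla G\|_2+\|\nabla g\|_{1/w}\le CL^{-1}\|u\|_w.
\]
Let $\Gamma$ be the boundary layer of width $2r$. The one-dimensional Sobolev inequality on normal segments of length $2L$ gives, if $r_0$ is small enough,
\[
\int_\Gamma|G|^2\le Cr\big(L^{-1}\|G\|_2^2+L\|\nabla G\|_2^2\big)\le C\varepsilon\|u\|_w^2 .
\]
Since $\nu\cdot g=0$, the function $\dive(\chi_ig)$ has mean zero on $Q_i$. By (C) it is the divergence of some $\beta_i\in H^1_0(Q_i)$. Let $\beta=\sum(\chi_ig-\beta_i)$, where the sum runs over the balls that meet $\partial\Omega$. Then $\dive\beta=0$ and $\beta=g$ on $\partial\Omega$, so $\varphi$ is as required. Summing the local estimates we obtain
\[
\|\beta\|_{1/w}+r\|\nabla\beta\|_{1/w}\le C\big(\|G\|_{L_2(\Gamma)}+r\|\nabla g\|_{1/w}\big),
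\]
and \eqref{eq:test} follows.

\step{Step 3: The Weighted Energy Estimate}
As $2n/(n+2)\le n/2<q$, we may fix $s$ with $2n/(n+2)<s<\min\{2,q\}$. Let $v\in X_1$ and $f=zv+Av$, where $\real z\ge0$ and $|z|=r^{-2}$. Put
\[
\langle f\rangle(x)=\Big(r^{-n}\int_{\Omega\cap B(x,2r)}|\hat f|^s\Big)^{1/s}.
\]
We claim that for a sufficiently small $\varepsilon$, depending on $N$ but uniform in $\fa$,
\begin{equation}\label{eq:energy}
|z|\,\|\hat v\|_w\le C\|\langle f\rangle\|_w .
\end{equation}
Test the four equations
\begin{align*}
\rho zu-\PP\dive\sigma&=\rho f_u,& czθ_{}&\hspace{-1.2em}\phantom{\theta}\\[-3.2ex]
&&c\,z\theta-\dive(k\nabla\theta)-b:\nabla e&=cf_\theta,\\
zd-e&=f_d,& z\nabla d-\nabla e&=\nabla f_d
\end{align*}
with $\varphi$, $w\theta$, $wd$ and $w\Lambda\nabla d$, respectively, and add. We have $(u|g)=0$, and the two terms containing $\nabla e$ combine to $-(\nabla e|wT)=(e|\dive(wT))$. The result is
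\begin{equation}\label{eq:identity}
z{\sf H}+{\sf Q}+{\sf R}={\sf F},
\end{equation}
where
\begin{align*}
{\sf H}&=\int_\Omega\big(\rho|u|^2+c|\theta|^2+|d|^2+\Lambda\nabla d:\nabla\bar d\,\big)w,\\
{\sf Q}&=\int_\Omega\big(\sigma:\nabla\bar u+e\cdot\dive\overline T+k|\nabla\theta|^2\big)w,\\
{\sf R}&=\rho z(u|\beta)+(\sigma|\nabla w\otimes u-\nabla g+\nabla\beta)+(k\nabla\theta|\theta\nabla w)+(e|\nabla w\cdot T-wd),\\
{\sf F}&=\rho(f_u|\varphi)+(cf_\theta-b:\nabla f_d|w\theta)+(f_d|wd)+(\nabla f_d|wT).
\end{align*}
We compare these terms with
\[
\cW=r^{-2}\|\hat v\|_w^2+\|\nabla u\|_w^2+\|\nabla\theta\|_w^2+\|e\|_w^2 .
\]
By \eqref{eq:flux} and the positivity of $K$, both $\real{\sf Q}$ and $|{\sf Q}|$ are comparable to the sum of the last three terms of $\cW$. Since $\real z\ge0$ and ${\sf H}\geq0$, we have $\real{\sf Q}\le|z{\sf H}+{\sf Q}|$, and therefore
\[
\cW\le C|z{\sf H}+{\sf Q}|.
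\]
Next, $|\sigma|+|\dive T|\le C(|\nabla u|+|e|)$, $|T|\le C|\hat v|$, $|\nabla w|\le\varepsilon w/r$ and $r\le\varepsilon$. With \eqref{eq:test} this gives
\[
|{\sf R}|\le C\sqrt\varepsilon\,\cW.
\]
To estimate ${\sf F}$ we insert $1=\sum\chi_i$. By H\"older's and Sobolev's inequalities,
\[
\int_{Q_i}|\hat f||y|\le C\|\langle f\rangle\|_{L_2(Q_i)}\big(\|y\|_{L_2(Q_i)}+r\|\nabla y\|_{L_2(Q_i)}\big).
\]
We use this for $y=\varphi,w\theta,wd$. For $Y=wT$, let $m_i$ be the mean of $f_d$ on $Q_i$. By the Sobolev-Poincar\'e inequality,
\begin{align*}
|(\nabla f_d|\chi_iY)|&=|(f_d-m_i|\dive(\chi_iY))|\\
&\le C\|\langle f\rangle\|_{L_2(Q_i)}\big(\|Y\|_{L_2(Q_i)}+r\|\dive Y\|_{L_2(Q_i)}\big).
\end{align*}
The $\|\cdot\|_{1/w}$-norms of $y$, $r\nabla y$, $Y$ and $r\dive Y$ are at most $Cr\cW^{1/2}$. Summation over $i$ thus yields
\[
|{\sf F}|\le Cr\|\langle f\rangle\|_w\cW^{1/2}.
\]
For small $\varepsilon$ we absorb ${\sf R}$ and obtain $\cW^{1/2}\le Cr\|\langle f\rangle\|_w$. This implies \eqref{eq:energy}.

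\step{Step 4: The Choice of the Weight}
Fix $1<t<\min\{2,q'\}$. Let $0\le h\in L_{q'}(\Omega)$, and assume for the moment that neither $h$ nor $f$ vanishes identically. Let $E_L$ be the multiple of $\exp(-|x|/2L)$ with integral $1$, and put
\[
w_1=E_L*\cM_th,\qquad w_2=E_L*\cM_s\hat f,\qquad w=w_1/w_2 .
\]
Clearly $|\nabla w_i|\le w_i/2L$. The first inequality in (A) is preserved by convolution, so $\cM w_i\le Cw_i$. Hence \eqref{eq:w} holds with some $N=N(n,s,t)$. We now fix the corresponding $\varepsilon$ from Step 3 and allow constants to depend on it. The condition $L=r/\varepsilon\le r_0$ means $|z|\ge(\varepsilon r_0)^{-2}$.

For $|x-y|<r$ we have $\langle f\rangle(x)\le C\cM_s\hat f(y)$, whence $\langle f\rangle\le Cw_2$. Also $w_1\le C\cM_th$ and $w_2\le C\cM_s\hat f$, by (A) and the bound $E_L*g\le C\cM g$. The Cauchy-Schwarz inequality and \eqref{eq:energy} give
\[
|z|\int_\Omega|\hat v|w_1\le|z|\,\|\hat v\|_w\Big(\int_\Omega w_1w_2\Big)^{1/2}\le C\int_\Omega w_1w_2\le C\int_\Omega\cM_s\hat f\;\cM_th .
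\]
Let $0<\delta<1$. Apply \eqref{eq:rep} to $\hat v$ with radius $\delta r$, multiply by $|z|h$ and integrate. The mean of $h$ over $B(y,\delta r)$ is at most $C_\delta w_1(y)$. Consequently
\begin{equation}\label{eq:key}
|z|\int_\Omega|\hat v|\,h\le C\delta^2\int_\Omega\cM(\nabla^2\hat v)\,h+C_\delta\int_\Omega\cM_s\hat f\;\cM_th .
\end{equation}
This is also true in the excluded cases: if $h=0$ it is trivial, and if $f=0$ then \eqref{eq:energy} with $w=1$ gives $v=0$.

\step{Step 5: Conclusion}
Let $\omega\ge(\varepsilon r_0)^{-2}$ exceed the constant $C'$ in \eqref{eq:stat}. Consider finitely many $v_j\in X_1$ and $z_j$ with $\real z_j\ge\omega$, and put $f_j=z_jv_j+Av_j$. Sum \eqref{eq:key} over $j$ and take the supremum over all $(h_j)$ with $\sq{h_j}_{q'}\le1$. By H\"older's inequality and (A),
\[
\sq{z_j\hat v_j}_q\le C\delta^2\sq{\nabla^2\hat v_j}_q+C_\delta\sq{\hat f_j}_q .
\]
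Apply \eqref{eq:stat} to $\sum\pm v_j$ and average over the signs. Khintchine's inequality and $|z_j|\ge C'$ give
\[
\sq{\nabla^2\hat v_j}_q\le C\sq{\hat f_j}_q+C\sq{z_j\hat v_j}_q.
\]
Choosing $\delta$ small, we arrive at
\begin{equation}\label{eq:Rbound}
\sq{z_j\hat v_j}_q\le C\sq{\hat f_j}_q .
\end{equation}
In particular $z+A$ is injective for $\real z\ge\omega$.

The regular tuples form a convex set. For each of them $A$ is semi-Fredholm, by \eqref{eq:stat} and the compactness of $X_1\hookrightarrow X_0$. So the index of $z+A$ depends neither on $\fa$ nor on $z$. For $\fa=(1,1,0,I,I)$ we have $A=-(\rho^{-1}\PP\Delta,\Delta,\Delta)$, and the index is $0$ by (D). Thus $z+A$ is invertible for $\real z\ge\omega$.

By \eqref{eq:Rbound}, the operator $\omega+A$ satisfies the hypothesis of (E) with a uniform constant. By \eqref{eq:stat} and \eqref{eq:Rbound}, also $\omega\|v\|_{X_0}+\|v\|_{X_1}\le C\|(\omega+A)v\|_{X_0}$. The theorem follows, the assertions on $A$ by the substitution $y\mapsto e^{-\omega t}y$.
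\end{proof}

\section{Proofs of the Main Results}

Each of $\sn$, $e$, $S$ and $\alpha\nabla\theta$ is linear in $\nabla\hat v$, with coefficients which are $C^2$-functions of $\hat v$. Here we use that $\nabla d$ is part of both $\hat v$ and $\nabla\hat v$. Therefore
\begin{equation}\label{eq:form}
\widehat{\cG(v)}=\Pi\big[g_0(\hat v)\nabla^2\hat v+g_1(\hat v)\nabla\hat v+g_2(\hat v)(\nabla\hat v,\nabla\hat v)\big],
\end{equation}
where the $g_i$ are of class $C^1$ on $\{\theta>0\}$ and $\Pi$ applies $\PP$ to the first component. By \eqref{eq:GN},
\begin{equation}\label{eq:bil}
\big\||\nabla\hat v||\nabla\hat y|\big\|_{L_{p,\mu}(L_q)}^2\le C\|\hat v\|_\infty\|v\|_{L_{p,\mu}(X_1)}\|\hat y\|_\infty\|y\|_{L_{p,\mu}(X_1)} .
\end{equation}
So $\cG$ is composed of bounded multilinear maps and of $C^1$ superposition operators on continuous functions. It follows that $\cG$ is a $C^1$-map from the open set $\EE_1^+(a)=\{v\in\EE_1(a):\theta>0\text{ on }[0,a]\times\overline\Omega\}$ to $\EE_0(a)$.

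We next identify the principal part. Let $\zeta=(u_\zeta,\theta_\zeta,d_\zeta,F)$ be a continuous field with $\theta_\zeta>0$ and $\nu\cdot F=0$ on $\partial\Omega$. Evaluate all coefficients at $\theta=\theta_\zeta$, $d=d_\zeta$, $\tau=|F|^2/2$, and fix a constant $0<m<\min\mu_s$. Define $\fa(\zeta)$ by
\begin{gather*}
c=\rho\kappa/\theta_\zeta,\qquad k=\alpha/\theta_\zeta,\qquad b=\partial_\theta\lambda\,F,\qquad\Lambda\xi=\lambda\xi+\partial_\tau\lambda\,(F:\xi)F,\\
K(\nabla u,e)=\big(2\mu_sD+S_L-m[\nabla u]^{\sf T},\,-\sn\big),\qquad\text{where }\sn=R\nabla u-\gamma e .
\end{gather*}
The eigenvalues of $\Lambda$ are $\lambda$ and $\lambda+2\tau\partial_\tau\lambda$. By \eqref{eq:diss}, the quadratic form of $K$ is
\[
\sr-m(|D|^2-|V|^2)\ge m|\nabla u|^2+\gamma^{-1}|\sn+\mu_PB\nabla u|^2 ,
\]
which is positive definite in $(\nabla u,e)$. Thus $\fa(\zeta)$ is admissible, and it is regular if $\zeta\in W^2_\infty$. The field $T$ in \eqref{eq:flux} is the linearization of $\lambda\nabla d$, so $\dive T$ is the principal part of $-\sn$. Moreover $\dive[\nabla u]^{\sf T}=0$ for solenoidal $u$. Comparing with \eqref{eq:sys} we see that, for $\zeta\in W^2_\infty$, the operator $A$ belonging to $\fa(\zeta)$ satisfies
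\begin{equation}\label{eq:princ}
\big\|\Pi g_0(\zeta)\nabla^2\hat y-\widehat{Ay}\big\|_q\le C'\|\hat y\|_{1,q}.
\end{equation}

\begin{lemma}\label{lem:iso}
For $a<\infty$, the map $\cF(v)=(v(0),\dot v+\cG(v))$ from $\EE_1^+(a)$ to $X_{\gamma,\mu}\times\EE_0(a)$ is injective, and $\cF'(v)$ is an isomorphism for every $v\in\EE_1^+(a)$.
\end{lemma}

\begin{proof}
Let $\fa_0=\fa(\hat v(0))$. There are $\zeta\in W^2_\infty$ with $\nu\cdot F=0$ arbitrarily close to $\hat v(0)$ in $C(\overline\Omega)$: mollify, and subtract $\nu\otimes(\nu\cdot F)$, cut off to a thin collar. Let $A$ belong to $\fa(\zeta)$, with the same $m$. For $a'\le\min\{a,1\}$ let $\ell$ be the norm of $1+\|v(\cdot)\|_{X_1}$ in $L_{p,\mu}(0,a')$. Differentiating \eqref{eq:form} and using \eqref{eq:GN} and \eqref{eq:princ}, we obtain for $y(0)=0$
\begin{equation}\label{eq:small}
\|\cG'(v)y-Ay\|_{\EE_0(a')}\le\Big(C\sup_{[0,a']\times\Omega}|\hat v-\zeta|+C'(\ell+\sqrt\ell\,)\Big)\|y\|_{\EE_1(a')}.
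\end{equation}
Neither this $C$ nor the one in Theorem \ref{thm:mr} depends on $\zeta$. We first choose $\zeta$, and then $a'$, so that the bracket is small. By a Neumann series, $\dot y+\cG'(v)y=f$, $y(0)=0$, is uniquely solvable on $(0,a')$. Nonzero initial values are removed by subtracting an extension.

The same argument, with $\mu=1$ and $\hat v(t_0)$ in place of $\hat v(0)$, applies to every interval in a small neighbourhood of a given $t_0\in[a',a]$. Finitely many such intervals cover $[a',a]$, and we solve on them in succession. Hence $\cF'(v)$ is an isomorphism.

If $\cF(v_1)=\cF(v_2)$, then $y=v_2-v_1$ solves $\dot y+\int_0^1\cG'(v_1+sy)y\,ds=0$ and $y(0)=0$. Estimate \eqref{eq:small} holds uniformly in $s$, so $y=0$ near $t=0$. Restarting at later times shows that $y=0$ on $[0,a]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For small $a$ there is $\tilde v\in\EE_1^+(a)$ with $\tilde v(0)=v_0$. Write $\cF(\tilde v)=(v_0,f)$. By Lemma \ref{lem:iso} and the inverse function theorem, the range of $\cF$ is open. It therefore contains $(v_0,f{\bf 1}_{(a',a)})$ for small $a'>0$, and the preimage solves \eqref{eq:QLP} on $(0,a')$. (This device is familiar from \cite{Ham82}.) Uniqueness is the injectivity of $\cF$, and it yields the maximal solution. For $a<t^+(v_0)$, the $C^1$-dependence on $v_0$ is that of $\cF^{-1}(\cdot,0)$. Continuity in time follows from (E).

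Following Angenent \cite{Ang90}, observe that $v_s(t)=v(st)$ is the solution of $\dot v_s+s\cG(v_s)=0$, $v_s(0)=v_0$. By Lemma \ref{lem:iso} and the implicit function theorem, $s\mapsto v_s\in\EE_1(a)$ is of class $C^1$ near $s=1$. Its derivative there is $t\partial_tv$.

Now let $|d_0|=1$. By the last equation of \eqref{eq:sys}, $\phi=|d|^2-1$ satisfies
\[
\gamma\cD_t\phi=\dive(\lambda\nabla\phi)+2\big(\lambda|\nabla d|^2-\mu_D(Dd|d)\big)\phi,\qquad\partial_\nu\phi=0,\qquad\phi(0)=0 .
\]
Testing with $\phi/\gamma$ gives, for some $c_0>0$,
\[
\frac d{dt}\|\phi\|_2^2+c_0\|\phi\|_{1,2}^2\le C\int_\Omega(1+|\nabla\hat v|^2)\phi^2\le C(1+\|v\|_{X_1})\|\phi\|_2^{2-n/q}\|\phi\|_{1,2}^{n/q}.
\]
Here we used \eqref{eq:GN} and interpolation for $\|\phi\|_{2q'}$. By Young's inequality,
\[
\frac d{dt}\|\phi\|_2^2\le C(1+\|v\|_{X_1})^l\|\phi\|_2^2,\qquad\frac1l=1-\frac n{2q}.
\]
Condition \eqref{eq:pq} says that $1/l>1/p+1-\mu$, so $L_{p,\mu}(0,a)\subset L_l(0,a)$. Gronwall's lemma yields $\phi=0$. The remaining assertions follow from Proposition \ref{prop:thermo} and from the case $\mu=1$.
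\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
This is an instance of normal stability \cite{PSZ09}. It has a direct proof because the equilibria form an open subset of the linear space $\cC$ of constants $(0,\theta,d)$.

The linearization at $v_*$ is exactly the operator $A$ belonging to the constant tuple $\fa(\hat v_*)$, for which $b=0$ and $\Lambda=\lambda I$. Write $X_0=\cC\oplus X_0^\circ$, where $\theta$ and $d$ have mean zero in $X_0^\circ$. Then $A\cC=0$, and $AX_1\subset X_0^\circ$ by the boundary conditions. Suppose that $zv+Av=0$ with $\real z\ge0$. Testing as in Step 3 with $u$, $\theta$ and $\Lambda\nabla d$, and with $w=1$, gives $\real{\sf Q}\le0$. Hence $\nabla u$, $\nabla\theta$ and $e$ vanish, and so does $\lambda\Delta d=\dive T$. Thus $v\in\cC$. Since $\omega+A$ is sectorial with compact resolvent, the spectrum of $A$ in $X_0^\circ$ lies in $\{\real z>\delta\}$ for some $\delta>0$.

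Consider the map
\[
\Psi(v_\infty,y)=\big(v_\infty+y(0),\ \dot y+\cG(v_\infty+y)\big)
\]
from a neighbourhood of $(v_*,0)$ in $\cC\times e^{-\delta t}\EE_1(\infty)$ to $X_{\gamma,\mu}\times e^{-\delta t}\EE_0(\infty)$. It is of class $C^1$ by \eqref{eq:form} and \eqref{eq:bil}, since each term of \eqref{eq:form} contains a derivative of $\hat y$. We have $\Psi(v_*,0)=(v_*,0)$, and the derivative at this point is
\[
(\bar v,y)\mapsto(\bar v+y(0),\ \dot y+Ay).
\]
This is an isomorphism. On $X_0^\circ$ this follows from Theorem \ref{thm:mr} and (E), applied to $A-\delta$. On $\cC$ the only solution of $\dot y=f$ in the weighted space is $y(t)=-\int_t^\infty f$, and the initial value then determines $\bar v$.

Hence for $v_0$ near $v_*$ the solution is $v=v_\infty+y$, where $(v_\infty,y)=\Psi^{-1}(v_0,0)$ and
\[
|v_\infty-v_*|+\|e^{\delta t}y\|_{\EE_1(\infty)}\le C\|v_0-v_*\|_{X_{\gamma,\mu}} .
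\]
By (E) we get $\|y(t)\|_{X_\gamma}\le Ce^{-\delta t}$ for $t\ge1$. The case $\mu=1$ gives stability in $X_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Choose $\mu<\bar\mu$ satisfying \eqref{eq:pq}. The embedding $X_{\gamma,\bar\mu}\hookrightarrow X_{\gamma,\mu}$ is compact. So under \eqref{eq:bounded} the orbit lies in a compact subset of $\{v\in X_{\gamma,\mu}:\theta>0\}$. By Theorem \ref{thm:1}, all solutions starting in this set exist up to a common time $a>0$. This proves a).

The map sending an initial value to the solution at time $a$ is continuous from this compact set into $X_\gamma$. Hence $\{v(t):t\ge a\}$ is relatively compact in $\cSM$. The limit set is therefore nonempty, compact, connected and invariant, and it attracts $v$. The functional ${\sf N}$ is constant on it, so it lies in $\cE^\sharp$ by Proposition \ref{prop:thermo}. If it contains a constant $v_*$, then $v$ enters the neighbourhood of $v_*$ provided by Theorem \ref{thm:2} and converges exponentially. This proves b).

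Under the hypothesis of c), the orbit together with its limit is a compact subset of $\cSM$, and \eqref{eq:bounded} follows.
\end{proof}

\end{document}
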